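\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\l}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}

\title[Failure of scattering outside an obstacle]{Failure of scattering for the defocusing critical wave equation outside an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\mathcal K\subset\R^3$ be a compact set with smooth boundary and connected complement $\Omega$. We consider real solutions of the defocusing energy critical wave equation
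\begin{equation}\label{nlw}
\p_t^2u-\Delta u+u^5=0\ \text{ on }\R\times\Omega\,,\qquad u|_{\R\times\p\Omega}=0\,.
\end{equation}
Data of finite energy give rise to global solutions, by Smith and Sogge \cite{SS} for convex $\mathcal K$ and by Burq, Lebeau and Planchon \cite{BLP} in general. A solution is said to scatter if it approaches a solution of the linear Dirichlet problem in the energy norm as $t\to\infty$.

For the linear problem, the energy in a bounded set tends to zero whatever the shape of $\mathcal K$; see \cite{LP}. Trapped rays only make this decay slow \cite{Ra}. Since the nonlinearity in \eqref{nlw} is repulsive, one may ask whether every solution scatters outside every obstacle, at least if the data are small and smooth.

The known results are positive. When $\mathcal K=\varnothing$, scattering follows from the work of Bahouri and Shatah \cite{BS} and Bahouri and G\'erard \cite{BG}. Blair, Smith and Sogge \cite{BSS} proved it for star-shaped obstacles, and Abou Shakra \cite{AS} for a wider class. Lafontaine and Laurent \cite{LL} recently obtained the first large data result with a trapped ray, outside two strictly convex bodies satisfying a symmetry condition. For a class of weakly trapping obstacles, they also reduced scattering to a rigidity property, namely that $0$ is the only solution whose orbit is relatively compact in the energy space. To our knowledge, no obstacle was known for which scattering or rigidity fails. Our main result provides one.

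\begin{theorem}\label{T:main}
There is a smooth compact obstacle $\mathcal K\subset\R^3$, diffeomorphic to a ball, for which \eqref{nlw} has nonzero real solutions $u_1,u_2,\ldots$ in $C^\infty(\R\times\overline\Omega)$ with the following properties. Each $u_i$ is $2\pi$-periodic in $t$, all of them vanish for $x$ outside a fixed bounded set, and $u_i\to0$ in $C^\infty$.
\end{theorem}

\begin{corollary}\label{C:scat}
For this obstacle, every $C^\infty$ neighborhood of zero contains smooth data of bounded support whose solution does not scatter, does not belong to $L^5(\R;L^{10}(\Omega))$, and has constant positive energy in a fixed bounded set. The rigidity property also fails.
\end{corollary}

Theorem \ref{T:main} also bears on stabilization. In a bounded connected domain, a damping term that is positive on an open set drives every linear wave to zero \cite{Da}. For subcritical defocusing analytic nonlinearities, Joly and Laurent proved the same under the geometric control condition \cite{JL1}, and in certain geometries where the linear decay is sufficiently fast \cite{JL2}. Some such hypothesis is needed for the quintic equation.

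\begin{corollary}\label{C:damp}
There are a smooth bounded connected domain in $\R^3$ and a smooth function $\gamma\ge0$, $\gamma\not\equiv0$, such that the Dirichlet problem for $\p_t^2u+\gamma(x)\p_tu-\Delta u+u^5=0$ has nonzero smooth periodic solutions.
\end{corollary}

Our solutions solve a linear wave equation with potential $u^4$ and vanish on an open cylinder. This would be impossible if the potential were analytic in time \cite{Ta}. For smooth potentials, unique continuation fails by the examples of Alinhac and Baouendi \cite{AB}, in which the potential is chosen to fit the solution. M\'etivier \cite{Me} showed that Holmgren's theorem fails for certain nonlinear analytic systems; see \cite{LLo} for a discussion of the semilinear wave equation. Other nonlinear effects of stable trapping, on curved backgrounds, are studied numerically in \cite{BCPS} and rigorously, for a quasilinear equation, in \cite{KM}. In Theorem \ref{T:main} the equation has constant coefficients, and only the boundary is at our disposal.

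The obstacle is a solid with a circular groove, whose walls are arbitrarily close in $C^\infty$ to two coaxial cylinders. It is strongly trapping. Thus we do not address the conjecture, stated in \cite{LL}, that scattering holds outside all nontrapping obstacles. We also do not treat Neumann conditions.

The idea of the proof is as follows. A slight widening of the groove, which we call a cell, confines a wave of frequency $\l$ up to a very small leak. The quintic interaction of two confined waves of much higher frequency produces a source at a prescribed low frequency. Such sources can cancel the leak. The new waves leak in turn, and so we use infinitely many generations of cells. The use of an infinite chain of beams comes from \cite{AB}. The cancellation of an error by the averaged interaction of faster oscillations comes from convex integration \cite{Na,DS}.

The main difficulty is that a new cell disturbs an older wave by much more than it is able to cancel. We therefore keep generation $j+1$ away from the region where the waves of generation $j$ are large. Inside that region we arrange that the low harmonics are nonresonant. The high harmonics are so small that they can be left to generation $j+2$, whose effect on generation $j$ is weak enough to be cancelled by generation $j+1$. No small divisor problem then arises, and all generations are determined by one fixed point argument.

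\subsection*{Notation} We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ for an absolute constant $C$. Cutoff functions are rescalings of fixed functions of Gevrey order $3/2$.

\section{Reduction to an annular channel}

Let $(z,\rho,\theta)$ be cylindrical coordinates. We show in Section \ref{S:appl} that the results above follow from the next theorem.

\begin{theorem}\label{T:channel}
Let $0<z_*<1$, $N\ge1$ and $\varepsilon>0$. There are smooth functions $a(z),b(z)$, and a smooth nonzero real solution $u$ of the Dirichlet problem for $\p_t^2u-\Delta u+u^5=0$ in the channel $a(z)<\rho<b(z)$, such that $u$ is $2\pi$-periodic in $t$, and $a-1$, $b-2$, $u$ are supported in $|z|<z_*$ and have $C^N$ norms less than $\varepsilon$.
\end{theorem}

We use the variable $y=(\rho-a)/(b-a)\in[0,1]$, and let $P$ denote $\p_t^2-\Delta$ written in the variables $(t,\theta,z,y)$. Functions on different channels are identified through these variables. We expand
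$$
u=\sum_{n\in\Z^2}u_n(z,y)\,e^{i(n_0t+n_1\theta)},\qquad\text{and put}\quad c_n=\cos n_0t\,\cos n_1\theta\,.
$$
All solutions and sources will be real, even in $t$ and in $\theta$, and will contain only odd $n_0$. The frequencies $(\pm n_0,\pm n_1)$ are always treated together. Where $a$ and $b$ are constant, $P$ acts on $u_n$ as
$$
-\p_z^2+\cA_{n_1}-n_0^2\,,\qquad \cA_{n_1}=-\p_\rho^2-\rho^{-1}\p_\rho+n_1^2\rho^{-2},
$$
where $\cA_{n_1}$ carries Dirichlet conditions.

Let $10^4\le k_{-1}\le k_0\le\cdots$ be integers with $k_{j+1}\le k_j+1$ and $k_j\to\infty$. Starting from a large number $\l_{-1}$, define
\begin{gather*}
A_j=\l_j^{-k_j},\quad \l_{j+1}=A_j^{-10^4},\quad \sigma_j=\l_{j-1}^{-2000},\quad X_j=\l_{j-1}\,,\quad M_j=k_j^5\,,\\
\delta_j=\l_j^{-10}\sigma_{j+1}^2A_{j+1}^8\,,\qquad T_j=A_{j+1}^6/\delta_{j+1}\,.
\end{gather*}
The waves of generation $j$ will have frequency $\l_j$, amplitude $A_j$ and width $\sigma_j$, and generation $j+1$ will cancel errors of size $\delta_j$.

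In discussing generation $j$, the letter $K$ denotes constants that depend only on $k_j$. Only finitely many of these occur. We choose $k_{-1}$ first, then $\l_{-1}$, and then let $k_j$ increase so slowly that always $K\le\l_{j-1}^{1/10}$. We then have
\begin{equation}\label{sizes}
\begin{gathered}
\sigma_j^{-1}\le\l_j^{1/50000},\qquad \delta_j\ge\l_{j+2}^{-1/1000},\qquad \log(1/\delta_{j+1})\le\l_{j-1}^{1/2}\,,\\
\l_j^{-M_j/20}\le\delta_j^3\,,\qquad A_j^{M_j/2}\le\delta_{j+1}^3\,.
\end{gathered}
\end{equation}

\section{Resonant cells}\label{S:cell}

In this section we construct one cell of generation $j\ge1$. We drop the index $j$ and write $\l_-=\l_{j-1}$. The data of the cell are
\begin{itemize}
\item a center $z_c$, with the local variable $x=(z-z_c)/\sigma$;
\item constant ambient radii $a,b$, within $1/10$ of $1,2$;
\item a frequency $m$ with $m_0$ odd and $|m|\le\l_-^2$, and an integer $|\nu|\le\l_-^{21}$.
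\end{itemize}
Put $L=b-a$, $\mu=1/a-1/b$ and $\zeta=(1/a-1/\rho)/\mu$. The purpose of the cell is to produce a source of frequency $m$ with radial profile
\begin{equation}\label{G}
G_{m,\nu}=\rho^{-5/2}\sin\bigl(m_0(\rho-a)+(\nu\pi-m_0L)\zeta\bigr).
\end{equation}

\subsection*{The shape of the cell}
Fix a nondecreasing cutoff $\Upsilon$, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. We use a potential well
$$
V(x)=\sum_i v_i\Upsilon(|x|-R_i),\qquad v_i>0,\quad R_1=10,\quad R_{i+1}\ge R_i+20,
$$
with finitely many steps. For small $\tau\in\R^2$, let $V_\tau$ be obtained by replacing $R_2,R_3$ by $R_2+\tau_1$, $R_3+\tau_2$. Let $\phi_p,\phi_s>0$ be the normalized ground states of $-\p_x^2+V$ and $-\frac1{16}\p_x^2+V$. Their energies satisfy $0<E_s<E_p<1$. For $\kappa\in\Z^2$ put $|\kappa|=\max(|\kappa_0|,|\kappa_1|)$, and if $\kappa_0\ne0$ put
$$
E_\kappa=E_p+\tfrac43(1-\kappa_1^2/\kappa_0^2)(E_s-E_p),\qquad H_\kappa=-\p_x^2+\kappa_0^2(V-E_\kappa).
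$$
Thus $H_{(\pm1,\pm1)}$ has kernel $\R\phi_p$, and $H_{(\pm4,\pm2)}$ has kernel $\R\phi_s$.

\begin{lemma}\label{L:well}
One can choose $V$, depending only on $M$, so that $V(\infty)\ge1000M^2$, all other $H_\kappa$ with $|\kappa|\le M$ are invertible on $L^2(\R)$, and the matrix
$$
\mathsf M=\p_\tau\Bigl(\int V_\tau\phi_p^2\,dx\,,\ 16\int V_\tau\phi_s^2\,dx\Bigr)\Big|_{\tau=0}
$$
is invertible.
\end{lemma}

\begin{proof}
Take $v_1=1000M^2$. Beyond the last step, $\phi_p$ and $\phi_s$ are exponentials with different rates. Hence $\mathsf M$ is invertible once two sufficiently small steps are added.

Suppose that one of the other $H_\kappa$ has a normalized null function $\phi$. Its decay rate $|\kappa_0|(V(\infty)-E_\kappa)^{1/2}$ differs from the rates of $\phi_p$ and $\phi_s$. Indeed $|E_\kappa|\le3M^2$, so equality would force either $|\kappa_0|=1$, $E_\kappa=E_p$ or $|\kappa_0|=4$, $E_\kappa=E_s$. Add a further step $v\Upsilon(|x|-R)$. The derivative in $v$ of the zero eigenvalue is the integral of $\Upsilon(|x|-R)$ against $\kappa_0^2\phi^2$ plus a combination of $\phi_p^2$ and $\phi_s^2$. This is nonzero for suitable large $R$. A small $v$ therefore makes $H_\kappa$ invertible, and preserves the open conditions already achieved. Repeat finitely many times.
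\end{proof}

Given $p\in\Z^2$, write $\kappa\cdot p=(\kappa_0p_0,\kappa_1p_1)$. We call $n=\kappa\cdot p+\ell$ \emph{fast} if $0<|\kappa|\le M$ and $|\ell|\le\l_-^3$. Replacing $(m_0,\nu)$ by $(-m_0,-\nu)$ only changes the sign of \eqref{G}, and we allow this replacement in the next lemma.

\begin{lemma}\label{L:arith}
There are radii $a',b'$ within $O(\l^{-1/100})$ of $a,b$, and $p\in\Z^2$ with $p_0=\l+O(1)$ odd and $\l^{0.48}\le p_1\le\l^{0.51}$, such that on $[a',b']$ each fast $n$ satisfies one of the following.

{\rm(a)} The inverse of $\cA_{n_1}-n_0^2$ has norm $O(\l^{-0.44})$ on $C^0$ and on $L^2$.

{\rm(b)} We have $\kappa_0\ne0$, and $\cA_{n_1}-n_0^2$ has an eigenvalue $-\sigma^{-2}\kappa_0^2E_\kappa+O(\l_-^{60})$, with an eigenfunction $\psi_n$ whose $C^0$ and $L^2$ norms are comparable to $1$. On the orthogonal complement of $\psi_n$, the inverse has norm $O(\l^{-1})$ on $C^0$ and on $L^2$.

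The frequencies of type {\rm(b)} with $\kappa=(\pm1,\pm1)$ or $(\pm4,\pm2)$ are exactly $p$, $s=(4,2)\cdot p+m$, and their reflections. Moreover, as functions of $y$,
\begin{equation}\label{product}
16\,\psi_p^4\psi_s=G_{m,\nu}+\cA_{m_1}Y_0+O(\l^{-1/200}).
\end{equation}
Here $\cA_{m_1}$ is formed with the ambient radii, $Y_0$ vanishes at $y=0,1$, $\|Y_0\|_{L^2}\lesssim\l^{-1}$ and $\|Y_0\|_{H^2}\lesssim1$.
\end{lemma}

\begin{proof}
Choose $L_*$ with $|L_*-L|\le\l^{-1/100}$ and
\begin{equation}\label{dioph}
\dist(iL_*,\pi\Z)\ge\l^{-1/50}\qquad\text{for integers }1\le i\le\l_-^5\,.
\end{equation}
This excludes a set of measure $O(\l_-^5\l^{-1/50})$. We may assume $\gamma_*=(\nu\pi-m_0L_*)/3>0$. Since $m_0\neq0$, we have $\l^{-1/50}\lesssim\gamma_*\lesssim\l_-^{21}$. Let $p_0$ be an odd integer nearest to $\l$, and $p_1$ an integer nearest to $(2p_0\gamma_*/\mu)^{1/2}$.

For radii $a',b'$, with corresponding $L',\mu'$, and for $n_0>0$, put
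$$
\Phi_n(\rho)=n_0(\rho-a')-\frac{n_1^2}{2n_0}\Bigl(\frac1{a'}-\frac1\rho\Bigr),\qquad \Phi_n=\Phi_n(b')=n_0L'-\frac{n_1^2\mu'}{2n_0}\,.
$$
With $\gamma=\mu'p_1^2/2p_0$ and $\gamma_1=\mu'p_1/p_0$, a fast $n$ with $\kappa_0>0$ satisfies
\begin{equation}\label{phase}
\Phi_n=\kappa_0\Phi_p+\ell_0L'+\frac{\kappa_0^2-\kappa_1^2}{\kappa_0}\,\gamma-\frac{\kappa_1\ell_1}{\kappa_0}\,\gamma_1+O(\l_-^{50}/\l).
\end{equation}
Let $\vartheta=L_*/(2\sigma^2p_0)$. We impose the two equations
\begin{equation}\label{tune}
\Phi_p=\pi i_0+\vartheta E_p\,,\qquad \Phi_s-4\Phi_p=\pi\nu+4\vartheta(E_s-E_p),
\end{equation}
which are linear in $(L',\mu')$. At $(L_*,\mu)$ the first holds up to $O(1)$ for a suitable integer $i_0$. By \eqref{phase} and the choice of $p_1$, the second holds up to $O(\l^{-0.45})$. The coefficients of $L'$ are $p_0$ and $m_0$, and those of $\mu'$ have size comparable to $\gamma_*$. So there is a solution with $L'=L_*+O(\l^{-0.9})$ and $\mu'=\mu+O(\l^{-0.4})$. This determines $a',b'$, since $(a,b)\mapsto(L,\mu)$ is a local diffeomorphism.

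Use \eqref{phase} for $n=s$ to eliminate $\gamma$. With $r=(\kappa_0^2-\kappa_1^2)/3\kappa_0$ we obtain
$$
\Phi_n=\pi(\kappa_0i_0+r\nu)+(\ell_0-rm_0)L'+\Bigl(\frac{rm_1}2-\frac{\kappa_1\ell_1}{\kappa_0}\Bigr)\gamma_1+\vartheta\kappa_0E_\kappa+O(\l_-^{55}/\l).
$$
Note that $\l^{-0.52}\le\gamma_1\le\l^{-0.48}$. If $\ell_0\ne rm_0$, then multiplying by $3\kappa_0$ and using \eqref{dioph} shows that $\dist(\Phi_n,\pi\Z)\ge\l^{-0.55}$. The same bound holds if $\ell_0=rm_0$ and $r\nu\notin\Z$. It also holds if $\ell_0=rm_0$, $r\nu\in\Z$ and the coefficient of $\gamma_1$ is nonzero, since that coefficient lies in $(6\kappa_0)^{-1}\Z$. In the remaining case,
\begin{equation}\label{glance}
\Phi_n\equiv\vartheta\kappa_0E_\kappa+O(\l_-^{55}/\l)\pmod\pi\,.
\end{equation}
For $\kappa=(1,\pm1)$ this case occurs exactly when $\ell=0$, and for $\kappa=(4,\pm2)$ exactly when $\ell=(m_0,\pm m_1)$.

Let $Q=O(\l)$ be complex. By the Liouville--Green approximation \cite[Chapter 6]{Ol}, the solution of $(\cA_{n_1}-n_0^2-Q)\psi=0$ vanishing at $a'$ can be normalized so that
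$$
\rho^{1/2}\psi=\sin\bigl(\Phi_n(\rho)+Q(\rho-a')/2n_0\bigr)+O(\l_-^{50}/\l).
$$
The corresponding formulas hold for $n_0^{-1}\psi'$ and for the solution vanishing at $b'$. Thus if $\dist(\Phi_n,\pi\Z)\ge\l^{-0.55}$, the Green function at $Q=0$ is $O(\l^{-0.45})$, which gives (a). In the case \eqref{glance} we find the eigenvalue stated in (b), with $\psi_n=\rho^{-1/2}\sin\Phi_n(\rho)+O(\l^{-0.9})$. The Green function is $O(\l^{-1})$ on a circle $|Q|=c\l$ enclosing only this eigenvalue, so the rest of (b) follows from Cauchy's formula. The case $\kappa_0<0$ follows by reflection. If $\kappa_0=0$, then $n_1^2\rho^{-2}-n_0^2\gtrsim\l^{0.96}$, and (a) holds by the maximum principle and positivity.

Finally, $16\sin^4\Phi_p(\rho)\sin\Phi_s(\rho)$ is the sum of $\sin(\Phi_s(\rho)-4\Phi_p(\rho))$ and of sines whose phases have derivative at least $\l$. By \eqref{tune}, the first term yields $G_{m,\nu}$ up to the stated error. The others are $O(\l^{-1})$ in $H^{-1}$ and $O(1)$ in $L^2$, and we obtain $Y_0$ by applying $\cA_{m_1}^{-1}$.
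\end{proof}

We call $p$ and $s$ the \emph{carriers}. The cell occupies $|x|\le4X$. For $|x|\le3X$ its radii are
\begin{equation}\label{radii}
a'\qquad\text{and}\qquad b'-\frac{L'V_\tau(x)}{2\sigma^2p_0^2}\,,\qquad\text{where }|\tau|\le\sigma^{3/4}.
\end{equation}
The inner radius returns to its ambient value through the step $\Upsilon(|x|-3X)$, and the outer radius through $\Upsilon(|x|-3X-20)$. Thus each step changes one radius monotonically, and the values between steps do not depend on $\tau$.

\subsection*{Linear estimates in a cell}
Extend \eqref{radii} to all $x\in\R$. On the frequency $n$,
$$
\bP:=\sigma^2P=-\p_x^2+\sigma^2(\cA_{n_1}-n_0^2)+\mathbf K\,,
$$
where $\mathbf K$ is a combination of $\p_y^2$, $\p_x\p_y$, $\p_y$ and $n_1^2$ with coefficients $O(K\sigma^{-2}\l^{-2})$. Its main term is $-V_\tau(L'p_0)^{-2}\p_y^2$. If $n$ is of type (b), then $\p_y^2\psi_n=-(L'n_0)^2\psi_n+O(\l^{1.1})$, and hence
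\begin{equation}\label{onemode}
\bP(f\psi_n)=\bigl(H_\kappa f+\kappa_0^2(V_\tau-V)f\bigr)\psi_n+O(\sigma)f+O(\sigma)\p_xf
\end{equation}
for $f=f(x)$. The bounds on the coefficients hold in the algebra norm
$$
[f]=\sum_{i\ge0}i!^{-2}\sup_{x,y}|\p_x^if|\,.
$$
Let $[f]_*$ be the same norm with the weight $e^{|x|/2}$ inside the supremum. We say that these norms are taken \emph{at radius} $\frac12$ if the $i$-th term is multiplied by $2^{-i}$.

For a carrier $n$, fix a cutoff $\xi_n$ supported in $|x|\le1$ with $\int\xi_n\phi_n=1$, and let $\Xi_n=\xi_n\psi_n$. For other $n$, let $\Xi_n=0$.

\begin{lemma}\label{L:lin}
{\rm(i)} For fast $n$ there are linear maps $\cR,\cT,\mathcal E$ and a functional $q$ with
$$
\bP\cR g=g+\cT g+\mathcal Eg-q(g)\,\Xi_n\,,\qquad \cR g|_{y=0,1}=0.
$$
In the norm $[\,\cdot\,]_*$ we have $\|\cR\|\le K$ and $\|\cT\|\le K\sigma^{3/4}$, and $\cR$ followed by at most two derivatives has norm at most $K\l^2$. At radius $\frac12$, $\mathcal Eg$ has norm at most $K\l^{-M/10}[g]_*$. For a carrier, $q(g)=\int g^1\phi_n\,dx$, where $g^1\psi_n$ is the projection of $g$ on $\psi_n$.

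{\rm(ii)} Let $n$ be fast, or let $|n|\le\l_-^3$. For $F\in L^2(dz\,dy)$ on $|x|\le X+3$, there is a solution on that set of $Pf=F-\sigma^{-2}q'\Xi_n$, $f|_{y=0,1}=0$, with $\|f\|_{L^2}\lesssim\|F\|_{L^2}$ and $|q'|\le K\sigma^{3/2}\|F\|_{L^2}$.
\end{lemma}

\begin{proof}
Write $g=g^1\psi_n+g^\perp$, where $g^1=0$ in case (a). Let $\eta$ be a compactly supported mollifier in $x$ of width $\l^{-1/10}$, whose moments of orders $1,\dots,M$ vanish. Put
$$
\cR g=f\psi_n+\sigma^{-2}(\cA_{n_1}-n_0^2)^{-1}\eta*g^\perp,\qquad \mathcal Eg=\eta*g^\perp-g^\perp .
$$
Here $f=H_\kappa^{-1}g^1$ if $n$ is not a carrier. For a carrier, $f\perp\phi_n$ solves $H_\kappa f=g^1-q(g)\xi_n$. The Green functions of these problems decay at least like $e^{-|x-x'|}$. Differentiating the equation for $f$ then gives $[f]_*+[f']_*+[f'']_*\le K[g]_*$; the factorials allow the high order terms to be absorbed. By \eqref{onemode}, the term $f\psi_n$ contributes $K\sigma^{3/4}$ to $\|\cT\|$.

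The second term of $\cR g$ is $O(\sigma^{-2}\l^{-0.44})$. On it, each $\p_x$ costs $K\l^{1/10}$ and each $\p_y$ costs $K\l$. So $-\p_x^2+\mathbf K$ contributes $O(\l^{-0.2})$ to $\|\cT\|$. The bound on $\mathcal E$ follows from Taylor's formula.

For (ii), expand in eigenfunctions of $\cA_{n_1}$. Treat the eigenfunction in (b), if there is one, as above, using $L^2$ bounds. For every other eigenvalue $Q$ of $\cA_{n_1}-n_0^2$, invert $-\p_z^2+Q$ by convolution. We use $e^{-\sqrt Q|z|}/2\sqrt Q$ if $Q>1$, and $-\sinh(\sqrt Q|z|)/2\sqrt Q$ otherwise. On our short interval these operators are uniformly bounded on $L^2$.

If $n$ is fast, then $|Q|\gtrsim\l^{0.44}$. The resulting $f$ then satisfies $\|\p_y^2f\|\le K\l^{1.78}\|F\|$ and $\|\p_z\p_yf\|\le K\l\|F\|$. If $|n|\le\l_-^3$, then $\|f\|_{H^2}\lesssim\l_-^6\|F\|$. In both cases $\sigma^{-2}\mathbf K$ contributes an error of norm $O(\l^{-0.2})$. The total error has norm at most $K\sigma^{3/4}$, and a Neumann series removes it.
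\end{proof}

\subsection*{The nonlinear wave in a cell}
A \emph{weight} will mean a function $\omega$ on $\Z^2$, even in each variable, with $\omega(0)=1$ and $\omega(\ell+\ell')\le\omega(\ell)\omega(\ell')$. All frequencies below have a unique representation $\kappa\cdot p+\ell$ with $|\kappa|\le5M$ and $|\ell|\le5\l_-^3$. We set
$$
\|f\|_{B,\omega}=\sum_{\kappa,\ell}B^{|\kappa|}\omega(\ell)\,[f_{\kappa\cdot p+\ell}]\,.
$$
The \emph{slow part} of $f$ is the part with $\kappa=0$. If $f$ is slow we omit $B$. Put $\omega_+(\ell)=e^{|\ell|/\l_-^2}$.

Let $\omega'\ge\omega\ge e^{|\ell|/\l_-}$ be weights. Let $\chi$ be a cutoff at scale $X$, equal to $1$ for $|x|\le X/8$ and supported in $|x|\le X/4$. The source which the cell is to produce is
\begin{equation}\label{D}
D=\frac{\sigma A^8}{\omega(m)}\,\phi(x)\,G_{m,\nu}\,c_m\,,\qquad \phi=\frac{\chi\,\phi_p^4\phi_s}{\int\phi_p^4\phi_s\,dx}\,.
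\end{equation}
Let $Y$ be given by the same formula, with $\pm Y_0$ in place of $G_{m,\nu}$, the sign being that of the replacement made in Lemma \ref{L:arith}.

\begin{proposition}\label{P:cell}
Let $\frac12\le|\beta|\le2$ and $|\tau|\le\sigma^{3/4}$. Let $U=U'+U''$ be defined on $|x|\le X/2$, with frequencies $|\ell|\le\l_-^2$, and suppose $\|U'\|_{\omega'}\le1$ and $\|U''\|_\omega\le\sigma^{-1}\delta_{j-1}$. Then there is $W$, with fast frequencies and $W|_{y=0,1}=0$, such that
\begin{equation}\label{celleq}
PW+(U+W)^5-U^5=\beta(D+\cA_{m_1}Y)+S'+S''+R+\sigma^{-2}\sum_{n=p,s}q_n\,\Xi_nc_n\,.
\end{equation}
All terms are supported in $|x|\le X/4$, and the following hold.

{\rm(i)} $W$ and its $(z,y)$ derivatives of order at most $2$ have $\|\cdot\|_{A^{-1/2},\omega_+}$ norm at most $A^{1/3}$, and $\sup|W|\ge A/K$. At radius $\frac12$, $\|R\|_{A^{-1/2},\omega_+}\le\delta_j^2$.

{\rm(ii)} $S'$ and $S''$ are slow, with $\|S'\|_{\omega'}\le KA^2$ and $\|S''\|_\omega\le K\sigma^{7/4}A^8$. If $U'=0$ then $S'=0$.

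{\rm(iii)} There are $\alpha_p=A$ and $\alpha_s$, with $|\alpha_s|\ge\sigma A^4/K\omega(m)$, such that
$$
(q_p/\alpha_p\,,\,q_s/\alpha_s)=\mathsf M\tau+O(K\sigma).
$$
\end{proposition}

\begin{proof}
Multiply $U$ by a cutoff equal to $1$ on $|x|\le X/4$, and work on the whole line. Put $\cN(U,w)=(U+w)^5-U^5$, and let $\Pi$ be the projection on fast frequencies. Let
$$
w_n=\alpha_n\phi_n\psi_nc_n\quad(n=p,s),\qquad \alpha_s=\pm\frac{1024\,\beta\sigma A^4}{5\,\omega(m)\int\phi_p^4\phi_s\,dx}\,,
$$
with the same sign as in $Y$. We write $\|\cdot\|_+$ and $\|\cdot\|_-$ for the norms with $B=A^{-1}$ and $B=A$ respectively, and weight $\omega$. They are formed with $[\,\cdot\,]_*$, except on the factors $U$, $U'$, $U''$. Then
$$
\|fg\|_\pm\le\|f\|_\pm\|g\|_+\,,\quad \|w_p\|_+\le K,\quad \|w_s\|_+\le K\sigma,\quad \|w_s\|_-\le K\sigma A^8 .
$$
By \eqref{onemode}, $\bP w_n$ is smaller than $w_n$ by a factor $K\sigma^{3/4}$. The contraction principle therefore gives a solution of
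\begin{equation}\label{fixg}
g=-\bP(w_p+w_s)-\cT g-\sigma^2\Pi\cN(U,w),\qquad w=w_p+w_s+\cR g\,,
\end{equation}
with $\|g\|_+\le K\sigma^{3/4}$. Lemma \ref{L:lin} yields
$$
\bP w+\sigma^2\Pi\cN(U,w)=\mathcal Eg+\sum_{n=p,s}q_n\Xi_nc_n\,,
$$
where $-q_n$ is $q$ applied to the coefficient of $c_n$ in $g$.

Take $W=\chi w$. The remainder $R$ consists of three kinds of terms. The first is $\sigma^{-2}\chi\mathcal Eg$. The second is the error from the cutoff, which is $O(\l^3e^{-X/20})$. The third is the part of $\chi\cN$ that is neither fast nor slow; passing from $\|\cdot\|_+$ to the norm in (i) gains a factor $A^{M/2}+e^{-\l_-^2/2}$ on it. Now (i) follows from \eqref{sizes}.

For (iii), the bound $\|\cN\|_+\le K$ shows that the coefficient of $c_p$ in $\sigma^2\cN$ is at most $K\sigma^2A$, and that of $c_s$ is at most $K\sigma^2A^4/\omega(m)$. Each is at most $K\sigma|\alpha_n|$. By \eqref{fixg}, the coefficient of $c_n$ in $g$ is at most $K\sigma^{3/4}|\alpha_n|$, and so that in $\cT g$ is at most $K\sigma^{3/2}|\alpha_n|$. Apply $q$ to \eqref{fixg} and use \eqref{onemode} to obtain (iii).

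It remains to identify the slow part of $\cN(U,w)$. Let $g^\flat,w^\flat$ solve \eqref{fixg} with the same $\tau$, with $U'$ in place of $U$, and with $w_s=0$. Define $S'$ to be $\chi$ times the slow part of $\cN(U',w^\flat)$. This problem can be solved with the weight $\omega'$. Since $w^\flat$ has no slow part, $\|w^\flat\|_-\le A^2\|w^\flat\|_+$. Every term of $\cN(U',w^\flat)$ contains a factor $w^\flat$, so $\|S'\|_{\omega'}\le KA^2$. If $U'=0$, then only odd $\kappa_0$ occur, and $S'=0$.

Returning to the weight $\omega$, we have
$$
\|\cN(U,w)-\cN(U',w^\flat)\|_-\le K\|w-w^\flat\|_-+KA^2\|U''\|_\omega\,,
$$
and the last term is at most $\sigma^2A^8$. Subtracting the two equations \eqref{fixg} gives $\|g-g^\flat\|_-\le K\sigma^{7/4}A^8$. The functions $w-w_p$, $w^\flat-w_p$ and $U''$ are $O(K\sigma^{3/4})$ in $\|\cdot\|_+$. Hence
$$
\|\cN(U,w)-\cN(U',w^\flat)-5(U'+w_p)^4w_s\|_-\le K\sigma^{7/4}A^8 .
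$$
Since $w_s$ has $|\kappa|=4$, four factors $w_p$ are needed to produce a slow term. The slow part of $5(U'+w_p)^4w_s$ is therefore
$$
\tfrac5{64}A^4\alpha_s\,\phi_p^4\phi_s\,\psi_p^4\psi_s\,c_m\,.
$$
Together with \eqref{product}, this gives \eqref{celleq} and (ii).
\end{proof}

The contraction \eqref{fixg} works equally well at radius $\frac12$. In those norms, $W$ and the terms on the right of \eqref{celleq} depend continuously on $(U',U'',\beta,\tau)$.

\section{Linear estimates in the channel}

\subsection*{Placement of the cells}
We begin with the straight channel $a_0=1$, $b_0=2$; there are no cells of generation $0$. Let $z_0=z_*/2$ and $z_{j+1}=z_j+\sigma_jX_j$. Suppose that the cells of generations at most $j$ have been placed. They define radii $a_j,b_j$, which depend on the parameters $\tau$ of these cells, and an operator $P_j$.

The \emph{core} of a cell is the interval $|x|\le X$. The \emph{zone} of a step is the interval of length $3$, in the variable $x$ of its cell, with the same midpoint as the step has when $\tau=0$. The \emph{blocks} of stage $j$ are the cores of generation $j$, together with the zones of all steps of $a_j,b_j$ lying outside these cores. The construction will keep the blocks at least $10\sigma_j$ apart. Outside the blocks, $a_j$ and $b_j$ are locally constant and do not depend on any $\tau$.

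Let $g$ run over the cells of generation $j$, with variables $x_g$ and carriers $p_g$. Define $\omega_j(z,0)=1$, and for $n\ne0$ let
$$
\omega_j(z,n)=e^{(|z|-z_j)_+/\sigma_j}\,\inf\Bigl\{e^{|\ell|/\l_{j-1}^2}\,\exp\Bigl(\max_{\kappa_g\ne0}(|x_g|-X_j)_+\Bigr)\prod_gA_j^{-|\kappa_g|/2}\Bigr\}.
$$
The infimum is over all representations $n=\ell+\sum_g\kappa_g\cdot p_g$, and an empty maximum is $0$. Each $\omega_j(z,\cdot)$ is a weight, and $\log\omega_j$ is Lipschitz in $z$ with constant $2/\sigma_j$. Also
\begin{equation}\label{weights}
\omega_j(z,n)\ge e^{|n|/\l_j}\ \text{ for all }z,\qquad \omega_{j+1}\le\omega_j^{1/\l_j}\ \text{ for }|z|\le z_{j+1}\,.
\end{equation}

Suppose that $n\neq0$ and $\omega_j(z,n)\le e^{30}T_j$. By \eqref{sizes}, we then have $|z|\le z_{j+1}-2\sigma_j$ and $|n|\le\l_j^2$. Moreover, either $|n|\le\l_{j-1}^3$, or $z$ lies in the part $|x|\le2X_j$ of a cell of generation $j$ for which $n$ is fast. If in addition $z$ is within $3\sigma_j$ of a block, then $\omega_j(\cdot,n)$ varies by a factor at most $e^3$ on the $3\sigma_j$-neighborhood of that block.

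We now place generation $j+1$. Divide the line into intervals $I$ of length $d=\l_j^{-50}$, and keep those at distance at least $\sigma_j/2$ from the blocks. Consider each such $I$, each $m$ (up to reflections) with $m_0$ odd and $\inf_I\omega_j(\cdot,m)\le e^{20}T_j$, and each $|\nu|\le\l_j^{21}$. Within distance $\l_j^{-150}$ of each of the two trisection points of $I$, place a \emph{triple} of cells with data $m,\nu$. The three cells of a triple have the same design, and their centers are equally spaced at distance $\l_j^{-400}$. Distinct triples can be kept $\l_j^{-200}$ apart. There are at most $\l_j^{80}$ new cells, and none of them meets a core of generation $j$.

For the cells of a triple we take $\omega=\omega_j(z,\cdot)$ in \eqref{D}, where $z$ is the middle center. On these cells, $\omega_j$ differs from $\omega$ by a factor at most $2$. Given one real number $\beta$ for each triple, let $D_{j+1}(\beta)$ be the sum over all triples of $\beta$ times the source \eqref{D} of the first cell.

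\subsection*{Norms}
Let $h_j(z)$ be the smaller of $\sigma_{j+1}$ and
$$
\sigma_{j+2}+4\l_j^{-1}\dist(z,\text{cells of generation }j+2).
$$
Then $h_{j+1}\le h_j$. We have $h_j=\sigma_{j+1}$ on the parts $|x|\le X_{j+1}/2$ of the cells of generation $j+1$, and $h_j=\sigma_{j+2}$ on the cells of generation $j+2$. Define
$$
\|f\|_j=\sum_n\sum_{i\ge0}i!^{-2}\bigl\|\omega_j(z,n)h_j(z)^i\p_z^if_n\bigr\|_{L^2(dz\,dy)}\,,\qquad \tn f_j=\sum_{|\alpha|\le2}\|\p_{z,y}^\alpha f\|_j\,.
$$
Let $|f|_j$ be the part of $\|f\|_j$ with $i=0$, and let $\|f\|_{j,\infty}$ be defined as $\|f\|_j$ with $L^\infty$ in place of $L^2$. The last norm is an algebra norm, and
\begin{equation}\label{norms}
\begin{gathered}
\|fg\|_j\le\|f\|_{j,\infty}\|g\|_j\,,\qquad \|f\|_{j,\infty}\lesssim\sigma_j^{-1}\tn f_j\,,\\
\|f\|_j\le|f|_j+\sigma_{j+1}\|\p_zf\|_j\,.
\end{gathered}
\end{equation}
The second bound follows by estimating $\sup|v|$ by the $L^2$ norms of $v,\p_zv,\p_yv,\p_z\p_yv$, with $v=\omega_jh_j^i\p_z^if_n$. By \eqref{weights}, for functions supported in $|z|\le z_{j+1}$ each of these norms with index $j+1$ is bounded by the same norm with index $j$.

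\begin{lemma}\label{L:reg}
Let $Z$ have compact support and frequencies $|n|\le\l_j^2$, with $Z_n\in H^2\cap H^1_0$. Then $\tn Z_j\lesssim\|P_jZ\|_j+\l_j^4|Z|_j$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Then all $\p_z^iZ_n$ lie in $H^2$, and the absorptions below are justified by first truncating the sums in $i$.

Let $F=(\p_z^2+\p_y^2)Z_n$, $v=\p_z^{i+1}Z_n$ and $\varpi=\omega_jh_j^i$. Test the equation $(\p_z^2+\p_y^2)v=\p_z^{i+1}F$ against $\varpi^2v$, and integrate by parts once on each side. This gives
$$
\|\varpi\nabla v\|\lesssim\|\varpi\,\p_z^iF\|+\|\varpi'v\|\,.
$$
For $i\ge1$ the last term is $O(i/\l_j)\,\|\omega_jh_j^{i-1}\p_z^{i-1}\p_z^2Z_n\|$, which is absorbed after dividing by $i!^2$ and summing. For $i=0$ it is $O(\sigma_j^{-1})\|\omega_j\p_zZ_n\|$. We recover $\p_y^2Z_n$ from the equation. Interpolating the first order terms, we obtain the lemma with $P_j$ replaced by $-\p_z^2-\p_y^2$.

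The difference between these two operators has small second order coefficients in the algebra norm, bounded first order coefficients, and a zero order coefficient $O(\l_j^4)$. It is absorbed using \eqref{norms} and interpolation.
\end{proof}

\subsection*{Cancellation of errors}
Given numbers $q=(q_p,q_s)$ for each cell of generation $j$, let $\Theta_j(q)$ be the sum over these cells of $\sigma_j^{-2}(q_p\Xi_pc_p+q_s\Xi_sc_s)$. The next proposition says that generation $j+1$ can cancel any error of size $\delta_j$, up to these resonant terms and an error much smaller than $\delta_{j+1}$.

\begin{proposition}\label{P:solve}
Let $F$ be supported in $|z|\le z_{j+1}$, with $\|F\|_j\le\delta_j$. Then there are $Z$, $E$, $\beta$, $q'$ with
$$
P_jZ+F+D_{j+1}(\beta)=E+\Theta_j(q'),\qquad Z|_{y=0,1}=0.
$$
Each $Z_n$ is supported where $\omega_j(z,n)\le e^{30}T_j$, the function $E$ is supported in $|z|\le z_{j+1}$, and
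$$
|Z|_j\lesssim\|F\|_j\,,\quad \tn Z_j\le\sigma_{j+1}^{-0.6}\delta_j\,,\quad |\beta|\le\tfrac12\,,\quad|q'|\le\delta_j\,,\quad \|E\|_{j+1}\le A_{j+1}\delta_{j+1}\,.
$$
\end{proposition}

\begin{proof}
Write $\l=\l_j$ and $\sigma=\sigma_j$. Let $\chi_n(z)$ be a cutoff at scale $\sigma$, equal to $1$ where $\omega_j\le T_j$ and to $0$ where $\omega_j\ge e^{10}T_j$. We put $(1-\chi_n)F_n$ into $E$. On its support $\omega_{j+1}\le2\omega_j/T_j$, by \eqref{weights} and \eqref{sizes}. So it contributes $O(\delta_j/T_j)=O(A_{j+1}^2\delta_{j+1})$ to $\|E\|_{j+1}$.

Now fix $n$. Each operation below enlarges supports only within a set on which $\omega_j(\cdot,n)$ varies by a bounded factor, so it suffices to prove unweighted estimates.

\emph{Blocks.} Let $F_B$ be the restriction of $\chi_nF_n$ to the $\sigma$-neighborhood of a block $B$. We solve $P_jf=-F_B$ on the $3\sigma$-neighborhood $J$ of $B$, with $\|f\|\lesssim\|F_B\|$. If $B$ is a core, we use Lemma \ref{L:lin}(ii), which produces the term $\Theta_j(q')$.

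If $B$ is a zone, we use a Morawetz identity. Let $v$ be a function on the channel over $J$, with frequency $n$, vanishing on the walls and near the ends of $J$. With $\mathbf n$ the outward normal, and integrals taken in Euclidean measure,
$$
\int(-\Delta v-n_0^2v)\bigl(2(z-z')\p_zv+v\bigr)=2\int|\p_zv|^2-\int_{\rm walls}(z-z')\,\mathbf n_z\,|\p_{\mathbf n}v|^2 .
$$
Since one radius is monotone on $J$ and the other is constant, $\mathbf n_z$ has one sign. Taking $z'$ to be the appropriate end of $J$ makes the boundary contribution nonnegative. Poincar\'e's inequality in $z$ then gives $\|v\|\lesssim\|P_jv\|$, uniformly in $n$. The required $f$ exists by duality, and it is locally in $H^2$ by elliptic regularity.

Multiply each $f$ by a cutoff equal to $1$ within $\sigma$ of $B$ and supported within $2\sigma$ of $B$. The $L^2$ norm of the sum is $O(\|F_n\|)$, because the sets $J$ are disjoint. There remains a source $e$, supported at distance at least $\sigma$ from the blocks. By Caccioppoli's inequality, $\|e\|\lesssim\l^3\|F_n\|$.

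\emph{Low radial modes.} Consider the restriction $e_I$ of $e$ to one of the intervals $I$, where the radii are constant. Let $\mathcal V$ be the span of the first $\l^{20}$ eigenfunctions of $\cA_{n_1}$. We choose the numbers $\beta$ for the triples in $I$ with $m=n$, so that the projection on $\mathcal V$ of $e_I+D_{j+1}(\beta)$ equals $P_j$ of a function supported in $I$. For each eigenfunction, this requires orthogonality to two homogeneous solutions of an ordinary differential equation. Up to $O(d^2\l^{40})=O(\l^{-60})$, these solutions are $1$ and $(z-z_I)/d$, where $z_I$ is the midpoint of $I$.

To solve these linear conditions, note that $G_{m,\nu}=\rho^{-5/2}\sin(\xi+\nu\pi\zeta)$, where $\xi=m_0(\rho-a-L\zeta)$ vanishes at $\zeta=0,1$. Given real $v\in\mathcal V$, extend $\rho^{5/2}v$ and $\xi$ to odd, $2$-periodic functions of $\zeta$. The Fourier coefficients of $\rho^{5/2}ve^{-i\xi}$ are purely imaginary. Therefore
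$$
v=\sum_{\nu\in\Z}\gamma_\nu G_{m,\nu}\,,\qquad \gamma_\nu\in\R,\qquad \sum\gamma_\nu^2\lesssim\|v\|^2,\qquad \sum\nu^2\gamma_\nu^2\lesssim\l^{40}\|v\|^2 .
$$
Dropping the terms with $|\nu|>\l^{21}$ makes an error $O(\l^{-1}\|v\|)$. Using such expansions at the two trisection points, we can match any prescribed pair of moments in $\mathcal V$ up to a relative error $O(\l^{-1})$. Here the displacement of the cells from those points contributes only $O(\l^{11}\l^{-150}/d)$. A Neumann series gives an exact match.

The coefficients obtained have $\ell^2$ norm $O(\|e_I\|_{L^1_zL^2_y})$, which is $O(\l^3\delta_j/\omega_j)$. The $z$-integral of the source \eqref{D} carries the factor $\sigma_{j+1}^2A_{j+1}^8/\omega_j=\l^{10}\delta_j/\omega_j$. Thus $|\beta|\le\frac12$. The total source on $I$ has $L^1_zL^2_y$ norm $O(\l^{11}\|e_I\|_{L^1_zL^2_y})$, and its low modes are solved by a function that is smaller in $L^2$ by a factor $d^{3/2}$.

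\emph{High radial modes.} On the complement of $\mathcal V$, the eigenvalues $Q$ of $\cA_{n_1}-n_0^2$ satisfy $Q\gtrsim\l^{40}$. Convolve with $e^{-\sqrt Q|z|}/2\sqrt Q$, cut off to $|z|\le\sigma/4$. This has norm $O(\l^{-30})$ from $L^1_zL^2_y$ to $L^2$. The error is convolution with a smooth kernel containing the factor $e^{-c\sigma\sqrt Q}$. It is $O(e^{-\l^{19}})$ in $\|\cdot\|_j$, and we put it into $E$.

Summing over $I$, the last two steps contribute $O(\l^{-19}\|e\|)$ to $\|Z_n\|$. This proves $|Z|_j\lesssim\|F\|_j$. Finally, the sharp cutoffs used above do not appear in $P_jZ$, which consists of $\chi_nF_n$, $D_{j+1}(\beta)$, $\Theta_j(q')$ and the last error. We have $\|D_{j+1}(\beta)\|_j\le\l^{92}\sigma_{j+1}^{-1/2}\delta_j$, and the other terms are $O(K\delta_j)$. Lemma \ref{L:reg} gives the bound on $\tn Z_j$.
\end{proof}

\section{Construction of the periodic solution}

In this section we prove Theorem \ref{T:channel}. We write $o(1)$ for quantities that tend to $0$ as $\l_{-1}\to\infty$, uniformly in $j$.

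Let $\mathcal C$ be the set of all collections of the following objects:
\begin{itemize}
\item for each cell of generation $j\ge1$, a vector $\tau$ with $|\tau|\le\sigma_j^{3/4}$;
\item for each triple, a number $\beta$ with $|\beta|\le\frac12$;
\item for each $j\ge0$, a function $Z_j$ vanishing at $y=0,1$, with the support property of Proposition \ref{P:solve}, such that $\|Z_j\|_j\le\delta_j$ and $\tn{Z_j}_j\le\sigma_{j+1}^{-2/3}\delta_j$;
\item for each $j\ge0$, a function $E_j$ supported in $|z|\le z_{j+1}$, such that $\|E_j\|_{j+1}\le A_{j+1}\delta_{j+1}$.
\end{itemize}
Give each Fourier coefficient of $Z_j$ and $E_j$ the weak $L^2$ topology. In the product topology, $\mathcal C$ is compact, convex and metrizable.

Fix a point of $\mathcal C$. Put $u_{-1}=0$, $W_0=0$, and define inductively
$$
u_j=u_{j-1}+W_j+Z_j\,.
$$
Here $W_j$ is the sum, over the cells of generation $j$, of the waves given by Proposition \ref{P:cell} with
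$$
U'=u_{j-2}\,,\qquad U''=Z_{j-1}\,.
$$
The three cells of a triple are given the amplitudes $1+\beta$, $-2$, $1$ in place of $\beta$. We take $\omega'$ to be $\omega_{j-2}$ at the middle center of the triple, or $\omega'=\omega$ if $u_{j-2}$ vanishes on the cell. Since $W_{j-1}=0$ on these cells, $U'+U''=u_{j-1}$ there.

The hypotheses of Proposition \ref{P:cell} follow from \eqref{weights}, \eqref{norms}, the values of $h_{j-1}$ and $h_{j-2}$ on the cell, and the inductive bound
\begin{equation}\label{usmall}
\tn{u_j}_j+\|u_j\|_{j,\infty}\lesssim\sum_{i\le j}\bigl(\l_{i-1}^{80}A_i^{1/3}+\sigma_{i+1}^{-1}\delta_i\bigr)=o(1).
\end{equation}

\subsection*{The error terms}
We first rewrite the main terms of \eqref{celleq}, summed over a triple of generation $j+1$. Let $D^1,D^2,D^3$ be its sources \eqref{D}. Then
$$
(1+\beta)D^1-2D^2+D^3=\beta D^1+\p_z^2f,\qquad f=(\l_j^{-400}-|z|)_+*D^2 .
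$$
Let $\cY_{j+1}$ be the sum over all triples of $-f$ and of the three functions $Y$, multiplied by their amplitudes. The sum of the main terms over generation $j+1$ equals
$$
D_{j+1}(\beta)+P_j\cY_{j+1}+S'''_{j+1}\,,
$$
where $S'''_{j+1}$ consists of the terms $(\cA_{m_1}-m_0^2)f$ and multiples of $(\p_z^2+m_0^2)Y$. Now $f=O(\l_j^{-390}\delta_j/\omega(m))$, and $\cA_{m_1}$ costs $O(\l_j^{42})$ on $G_{m,\nu}$. Also $\|Y_0\|_{L^2}\lesssim\l_{j+1}^{-1}$. Counting at most $\l_j^{80}$ cells, we obtain
\begin{equation}\label{Ybound}
\|\cY_{j+1}\|_j+\|S'''_{j+1}\|_j=o(1)\,\delta_j\,,\qquad \tn{\cY_{j+1}}_j\le\sigma_{j+1}^{-0.6}\delta_j\,.
\end{equation}

Let $S_j',S_j'',R_j$ be the sums over generation $j$ of the corresponding terms in \eqref{celleq}. The change of the boundary contributes $(P_j-P_{j-1})u_{j-1}$. We split this term as well, and put
$$
B_j'=S_j'+(P_j-P_{j-1})u_{j-2}\,,\qquad B_j''=S_j''+S_j'''+(P_j-P_{j-1})Z_{j-1}\,.
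$$
The error to be cancelled at stage $j$ is
$$
F_j=\bigl(u_j^5-(u_j-Z_j)^5\bigr)+R_j+E_{j-1}+B''_{j+1}+B'_{j+2}\,,
$$
where $R_0=E_{-1}=0$. It is supported in $|z|\le z_{j+1}$, since $B'_{j+2}$ vanishes on cells that do not meet the support of $u_j$. We claim that
\begin{equation}\label{Fsmall}
\|F_j\|_j=o(1)\,\delta_j\,.
\end{equation}
For the first term this follows from \eqref{norms} and \eqref{usmall}. The next two are bounded by $\l_j\delta_j^2$ and $A_j\delta_j$. By Proposition \ref{P:cell}(ii) and the length of the cells,
$$
\|S''_{j+1}\|_j\le\l_j^{81}\sigma_{j+1}^{1/2}\cdot\sigma_{j+1}^{7/4}A_{j+1}^8=\l_j^{-409}\delta_j\,,\qquad \|S'_{j+2}\|_j\le\l_{j+1}^{81}A_{j+2}^2\le\delta_j^2\,.
$$
On frequencies $|n|\le\l_{i-1}^2$, the operator $P_i-P_{i-1}$ has order two and coefficients $O(\l_i^{-1/200})$, in the algebra norm at scale $\sigma_i$. Hence
$$
\|(P_{j+1}-P_j)Z_j\|_j\lesssim\l_{j+1}^{-1/200}\sigma_{j+1}^{-2/3}\delta_j\,,\qquad \|(P_{j+2}-P_{j+1})u_j\|_j\lesssim\l_{j+2}^{-1/200}.
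$$
With \eqref{sizes} and \eqref{Ybound}, this proves \eqref{Fsmall}.

\subsection*{The fixed point}
To the given point of $\mathcal C$ we associate the set of all points $(\tilde\tau,\tilde\beta,\tilde Z,\tilde E)\in\mathcal C$ that satisfy, for every $j$,
\begin{equation}\label{system}
P_j(\tilde Z_j+\cY_{j+1})+F_j+D_{j+1}(\tilde\beta)=\tilde E_j+\Theta_j(q'),
\end{equation}
where in each cell of generation $j$ the numbers $q'$ are determined by
\begin{equation}\label{newtau}
\Bigl(\frac{q_p+q_p'}{\alpha_p}\,,\,\frac{q_s+q_s'}{\alpha_s}\Bigr)=\mathsf M(\tau-\tilde\tau).
\end{equation}
Here $P_j,\cY_{j+1},F_j,q_n,\alpha_n$ are computed from the given point. These conditions are affine in the new variables, so the associated set is convex.

It is also nonempty. Apply Proposition \ref{P:solve} to $F_j$, and let $\tilde Z_j=Z-\cY_{j+1}$. By \eqref{norms}, \eqref{Ybound} and \eqref{Fsmall}, $\tilde Z_j$ satisfies the required bounds. Define $\tilde\tau$ by \eqref{newtau}. Since $\omega(m)\lesssim T_{j-1}=A_j^6/\delta_j$ and $|q'|\le\delta_j$, we have
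$$
|q_n'/\alpha_n|\le KA_j^2/\sigma_j\le\sigma_j\,.
$$
Proposition \ref{P:cell}(iii) then gives $|\tilde\tau|\le K\sigma_j\le\sigma_j^{3/4}$.

Finally, the correspondence has closed graph. Each equation \eqref{system} involves only finitely many generations. By Rellich's theorem, convergence in $\mathcal C$ implies uniform convergence of each $\p_z^iZ_j$. With the uniform bounds, this gives convergence in the norms of Section \ref{S:cell} at radius $\frac12$. So the $W_j$ and all nonlinear terms converge, and the linear terms converge weakly.

By the fixed point theorem of Fan \cite{Fa}, a correspondence of a nonempty compact convex subset of a locally convex space into itself, with closed graph and nonempty convex values, has a fixed point. At such a point, $q+q'=0$ in every cell.

Put $I_j=D_j(\beta)+P_{j-1}\cY_j+B_j''$, and $I_0=B_0'=0$. Note that $B_1'=0$, because $u_{-1}=0$. Adding \eqref{celleq} and \eqref{system} gives
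$$
(P_ju_j+u_j^5)-(P_{j-1}u_{j-1}+u_{j-1}^5)=(E_j-E_{j-1})+(I_j-I_{j+1})+(B_j'-B'_{j+2}).
$$
Summing over $j$,
\begin{equation}\label{telescope}
P_Ju_J+u_J^5=E_J-I_{J+1}-B'_{J+1}-B'_{J+2}\,,
\end{equation}
and the right side tends to $0$ in $L^2$.

Generation $j$ changes the radii by $O(\l_j^{-1/100})$ at the scale $\sigma_j=\l_j^{-1/(5k_{j-1})}$. Since $k_j\to\infty$, the radii converge in $C^\infty$ to functions $a,b$. The function $W_j+Z_j$ has frequencies $|n|\le\l_j^2$ and is bounded as in \eqref{usmall}. So $u_j$ converges in $H^2\cap L^\infty$, together with all its derivatives in $t$, to a function $u$. By \eqref{telescope}, $u$ solves the Dirichlet problem for $\Delta u=\p_t^2u+u^5$. Elliptic regularity shows that $u$ is smooth up to the boundary.

If we choose $k_{-1}$ large in terms of $N$, and then $\l_{-1}$ large, the same estimates show that $a-1$, $b-2$ and $u$ have $C^N$ norms less than $\varepsilon$. They are supported in $|z|\le\lim z_j<z_*$. Finally $u\ne0$, since $\sup|W_1|\ge A_1/K$ while $\sup|u-W_1|\le A_1^2$. This proves Theorem \ref{T:channel}.\qed

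\section{Applications to scattering and stabilization}\label{S:appl}

\begin{proof}[Proof of Theorem \ref{T:main}]
Start with a smooth solid of revolution, diffeomorphic to a ball, with a circular groove. We take the part of the groove in $|z|\le1$ to be the region $1<\rho<2$. Choose disjoint intervals $J_i\subset(-1,1)$ converging to a point. Apply Theorem \ref{T:channel}, translated to $J_i$, with $N=i$ and $\varepsilon=2^{-i-4}$.

The perturbations of the two radii have disjoint supports, and their sums converge in $C^\infty$. They define a smooth obstacle $\mathcal K$, diffeomorphic to the original one. The $i$-th solution is supported over $J_i$, so it extends by zero to a solution $u_i$ of \eqref{nlw}. These solutions have the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:scat}]
The conserved energy of $u_i$ is positive and lies in the groove at all times. By periodicity, the orbit of $u_i$ is compact, and the $L^5(\R;L^{10})$ norm of $u_i$ is infinite. If $u_i$ scattered, its energy in the groove would tend to zero, by local energy decay for the linear equation \cite{LP} and the Sobolev inequality.
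\end{proof}

\begin{proof}[Proof of Corollary \ref{C:damp}]
Intersect $\Omega$ with a large ball, and take $\gamma$ supported near the outer sphere. Then $\gamma\,\p_tu_i=0$, so each $u_i$ solves the damped equation.
\end{proof}

\end{document}
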